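\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cayley graphs are Hamiltonian for most odd orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lov\'asz conjecture for Cayley graphs of almost every odd order. There is a constant $c>0$ such that, for all but $O(x\exp(-c\sqrt{\log\log x}))$ odd integers $n\leq x$, every connected Cayley graph on $n$ vertices has a Hamilton cycle. Nothing is assumed about the group or the valency. The orders for which this was known before form a set of density zero. The proof combines the decomposition of groups of typical order, which Dietrich and Wilson used for isomorphism testing, with a method for joining the cycles of a $2$-factor three at a time.
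\end{abstract}

\maketitle

\section{Introduction}

\noindent Given a finite group $G$ and a subset $S\subseteq G\setminus\{1\}$, the \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$ and edges $\{x,xt\}$ for $x\in G$ and $t\in S$. It is connected exactly when $S$ generates $G$. Geometrically, a Hamilton cycle is a round trip through all vertices. Algebraically, it is a cyclic listing of $G$ in which each element is obtained from the previous one by a generator or its inverse.

It is conjectured that every connected Cayley graph on at least three vertices has a Hamilton cycle. The problem goes back to Rapaport-Strasser \cite{RS}, and it is usually named after Lov\'asz \cite{Lov}, who asked about Hamilton paths in vertex-transitive graphs. It is open even for groups of odd order with cyclic commutator subgroup. We prove here that it holds for \emph{all} groups of \emph{almost every} odd order.

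\subsection{Current state of the Lov\'asz conjecture}
One line of research asks for which $n$ all connected Cayley graphs of order $n$ are Hamiltonian. Witte \cite{Witte} settled the prime powers. Kutnar-Maru\v{s}i\v{c}-Morris-Morris-\v{S}parl \cite{KMMMS} treated several families with few prime factors, and Morris-Wilk \cite{MW} treated the orders $kp$ with $p$ prime and $k<48$. Recently, Lehner-Maghsoudi-Miraftab \cite{LMM} completed the case of four distinct primes.

A second line restricts the commutator subgroup $G'$. Keating-Witte \cite{KW} proved the conjecture when $G'$ is cyclic of prime power order. For $|G|$ odd, Morris \cite{Morris} proved it when $G'$ is cyclic with two prime divisors. Ghaderpour-Morris \cite{GM} dealt with nilpotent groups for which $G'$ is cyclic.

A third line uses extremal methods. Christofides-Hladk\'y-M\'ath\'e \cite{CHM} found Hamilton cycles in large connected vertex-transitive graphs of linear valency. For Cayley graphs, Bedert-Dragani\'c-M\"uyesser-Pavez-Sign\'e \cite{BDMP} lowered the valency to $n^{1-c}$; see also Brada\v{c}-Janzer \cite{BJ}. Without a condition on the valency, Li-Methuku \cite{LM} obtain cycles of nearly linear length.

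To our knowledge, the orders $n$ for which these results cover every Cayley graph form a set of density zero. A typical $n$ has about $\log\log n$ prime divisors, and many of them are congruent to $1$ modulo the smallest one. So there are non-nilpotent groups of order $n$ whose commutator subgroups have many prime divisors. Moreover, the conjecture reduces to minimal generating sets, and these give valency $O(\log n)$.

\subsection{Main results}
Our main result gives a set of orders of density $1/2$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the number of odd integers $n\leq x$ for which some connected Cayley graph of order $n$ has no Hamilton cycle is
\[O\big(x\exp(-c\sqrt{\log\log x})\big).\]
In particular, for almost all odd $n$, every connected Cayley graph of order $n$ is Hamiltonian.
\end{theorem}

This does not prove the whole conjecture: we obtain nothing for even orders or for the exceptional odd orders.

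We start from the key idea of Dietrich-Wilson \cite{DW}, which builds on Erd\H{o}s-P\'alfy \cite{EP}. For most $n$, the arithmetic of $n$ forces every group $G$ of order $n$ to have a cyclic normal Hall subgroup $B$ of very small index. In \cite{DW}, the small group $G/B$ is then handled by brute force. We cannot do this, because every group of odd order occurs as $G/B$, and the conjecture is not known for these groups. Instead we add one arithmetic condition, which places a very large subgroup of $B$ in the centre of $G$. The next theorem shows that this is enough, whatever the structure of $G/B$.

\begin{theorem}\label{thm:group}
There is an absolute constant $C$ with the following property. Let $G$ be a group of odd order, and let $d$ be the number of prime factors of $|G|$, counted with multiplicity. Suppose that $G$ has a cyclic normal Hall subgroup $B$ of square-free order and index $k$, and that $|B\cap Z(G)|$ has a prime divisor $p$ with $\log p\geq C(kd)^5$. Then every connected Cayley graph on $G$ has a Hamilton cycle.
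\end{theorem}

The proof begins with the cycles traced out by one generator, in a suitable quotient of $G$. Exchanging edges along a short alternating cycle reconnects many of these cycles in a way that we cannot predict. However, central elements provide many disjoint copies of the exchange, and their combined effect is described by a power of one permutation. We choose the power to be trivial. What remains is an operation that joins exactly three cycles. Sliding such operations along the cycles then gives a Hamilton cycle that lifts to $G$.

Several ingredients are familiar. Exchanging one generator for another along a coset goes back to Rankin \cite{Rankin}. Joining the cycles of a $2$-factor along a spanning hypertree is used, for example, by M\"utze-Nummenpalo-Walczak \cite{MNW}. Our tangles are composed like Brauer diagrams \cite{Brauer}, and the lifting is done by the standard Factor Group Lemma \cite{WG}.

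\subsection{Structure}
Section~\ref{sec:prel} fixes notation, defines our set of orders, and states its two main properties, Theorems~\ref{thm:dense} and~\ref{thm:split}. These are proved in Appendix~\ref{app}. Section~\ref{sec:tangles} constructs the operation that joins three cycles. Theorems~\ref{thm:main} and~\ref{thm:group} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:outlook} discusses what is left open.

\section{Notation and preliminary results}\label{sec:prel}

\subsection{Graph theory preliminaries}
All graphs and groups are finite, and logarithms are natural. A \emph{$2$-factor} is a spanning subgraph that is a disjoint union of cycles. Left multiplication by a group element is an automorphism of a Cayley graph; we call it a \emph{translation}. The following is the Factor Group Lemma.

\begin{lemma}\label{lem:FGL}
Let $N$ be a cyclic normal subgroup of $G$ of index $m\geq 3$, and let $u_1,\ldots,u_m\in S\cup S^{-1}$. If the products $u_1\cdots u_i$ with $0\leq i<m$ represent all cosets of $N$, and $v=u_1\cdots u_m$ generates $N$, then $\Cay(G,S)$ has a Hamilton cycle.
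\end{lemma}
\begin{proof}
Follow the sequence $u_1,\ldots,u_m$ exactly $|N|$ times. This closed walk visits the elements $v^ju_1\cdots u_i$ with $0\leq j<|N|$ and $0\leq i<m$, and these are distinct.
\end{proof}

We also use a well-known fact about trees.

\begin{lemma}\label{lem:pairs}
The edges of a tree with an odd number of vertices can be partitioned into paths of length two.
\end{lemma}
\begin{proof}
Assume that there are at least three vertices. Choose a root and a deepest leaf. If this leaf has a sibling, remove both; otherwise remove the leaf and its parent. The two lost edges form a path, and induction applies.
\end{proof}

\subsection{Group theory preliminaries}
We write $K'$ and $Z(K)$ for the commutator subgroup and the centre of a group $K$. A \emph{Hall subgroup} has order coprime to its index. By the Schur-Zassenhaus Theorem \cite[(9.1.2)]{Rob}, a normal Hall subgroup $A$ has a complement. In particular, a central Hall subgroup is a direct factor. If $u_i=a_i\bar u_i$ with $a_i\in A$ and $\bar u_i$ in the complement, then
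\begin{equation}\label{eq:product}
u_1\cdots u_m=\Big(\prod_{i=1}^m x_{i-1}a_ix_{i-1}^{-1}\Big)x_m,\qquad\text{where } x_i=\bar u_1\cdots\bar u_i .
\end{equation}
The next lemma supplies short words with central values.

\begin{lemma}\label{lem:words}
Let $K$ have a cyclic normal Hall subgroup $A$ of square-free order whose index divides $k$. Let $\pi$ be the projection of $K$ onto its direct factor $A\cap Z(K)$.
\begin{itemize}
\item[a)] If $K=\gen{u}K'$, then $u^k=\pi(u)^k$.
\item[b)] If $K=\gen{u_1,u_2}$, then some product of $k$ copies of $u_1$ and $k$ copies of $u_2$ equals $\pi(u_1u_2)^k$.
\end{itemize}
\end{lemma}
\begin{proof}
As $|A|$ is square-free, $A\cap Z(K)$ is a central Hall subgroup, so $\pi$ exists.

a) The element $u^k$ lies in $A$ and commutes with $u$. It also commutes with $K'$, because $A$ has an abelian automorphism group. So it is central, and hence fixed by $\pi$.

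b) Let $K_0$ be a complement to $A$, and write $u_i=a_i\bar u_i$ as above. Consider the digraph on $K_0$ with an arc labelled $u_i$ from $x$ to $x\bar u_i$ for each $x\in K_0$ and $i\in\{1,2\}$; loops and parallel arcs are allowed. It is connected and all in- and out-degrees are $2$, so it has an Euler circuit starting at $1$. By \eqref{eq:product}, the product of the labels along this circuit is $\prod_{x\in K_0}xa_1a_2x^{-1}$. This element of $A$ commutes with $K_0$, so it equals its own projection $\pi(u_1u_2)^{|K_0|}$. Repeat the circuit $k/|K_0|$ times.
\end{proof}

\subsection{Number theory preliminaries}
Following \cite{DW}, a prime divisor $p$ of $n$ is \emph{isolated} if $p\nmid q^e-1$ for every prime power $q^e>1$ dividing $n$. Conditions a)--c) below are a variant of those in \cite{DW}. Condition d) is the one that produces a large centre.

\begin{definition}\label{def:ups}
Let $\Upsilon$ be the set of odd integers $n\geq 3$ that have a coprime factorisation $n=ab$ such that
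\begin{itemize}
\item[a)] $a\leq(\log n)^{1/20}$;
\item[b)] $b$ is square-free and its prime divisors are isolated in $n$;
\item[c)] $b$ has at most $2\log\log n$ prime divisors;
\item[d)] $b$ has a prime divisor $p\geq\exp(\sqrt{\log n})$ with $\gcd(p-1,n)=1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:dense}
For some $c>0$, all but $O(x\exp(-c\sqrt{\log\log x}))$ odd integers $n\leq x$ lie in $\Upsilon$.
\end{theorem}

\subsection{Splitting results}
The first assertion of the next theorem is the solvable case of the splitting theorem in \cite{DW}.

\begin{theorem}\label{thm:split}
Let $n=ab\in\Upsilon$ and $p$ be as in Definition~\ref{def:ups}. Every group $G$ of order $n$ has a cyclic normal Hall subgroup $B$ of order $b$, and $p$ divides $|B\cap Z(G)|$.
\end{theorem}

\section{Combinatorial preliminaries: tangles and switches}\label{sec:tangles}

\noindent Fix positive integers $k$ and $d$, and put
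\begin{equation}\label{eq:const}
M=200k^2,\qquad R=10\cdot 4^d\cdot M\cdot M!,\qquad D=MR(2R+1)^M .
\end{equation}
Let $p>(2D)^{d+4}$ be a prime. Throughout this section, $\Gamma$ is a group of odd order, $s\in\Gamma$, and $T=T^{-1}$ is a subset of $\Gamma\setminus\gen{s}$. We assume the following.
\begin{itemize}
\item[(H1)] $\Gamma$ has a cyclic normal Hall subgroup $A$ of square-free order and index $k$, and $z=s^k$ is central in $\Gamma$.
\item[(H2)] The double cosets $\gen{s}t\gen{s}$ with $t\in T$ are pairwise distinct.
\item[(H3)] There is a homomorphism $h\colon\Gamma\to\mathbb{Z}/p\mathbb{Z}$ with $h(s)\neq0$ such that, whenever $jh(t)=ih(s)$ with $t\in T$ and integers $j\geq1$ and $|i|\leq 2D$, we have $|i|\leq j$.
\end{itemize}

Let $X=\Cay(\Gamma,\{s\}\cup T)$. The edges $\{y,ys\}$ form a $2$-factor. We call its cycles \emph{rings} and identify them with the cosets $y\gen{s}$. The direction from $y$ to $ys$ is \emph{upward}. By (H3), both $s$ and $z$ have order at least $p$. The edges $\{y,yt\}$ with $t\in T$ are \emph{cross edges}. Since $t$ has odd order, $t^2\notin\gen{s}$, so the vertices $y$, $yt$, $yt^2$ lie on three different rings.

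\subsection{Tangles}
Let $\Omega\subseteq\Gamma$, and let $i_0<i_1$ be multiples of $k$. If the elements $\omega s^i$ with $\omega\in\Omega$ and $i_0\leq i\leq i_1$ are pairwise distinct, then they form a \emph{strip} of \emph{height} $i_1-i_0$. The vertex $\omega s^i$ has \emph{level} $i$ and lies on the \emph{strand} $\omega$. The levels $i_0$ and $i_1$ are the \emph{bottom} and the \emph{top}. Different strands may lie on the same ring. Translation by $z$ preserves $\omega$ and raises the level by $k$.

\begin{lemma}\label{lem:strip}
Let $Y\subseteq\Gamma$ with $1\leq|Y|\leq M$. There are $\Omega\subseteq Y$ and a positive multiple $r$ of $M$, with $Rr\leq D$, such that $\Omega$ defines a strip on the levels $-Rr,\ldots,Rr$, and each element of $Y$ lies in this strip at a level $i$ with $|i|\leq r-M$.
\end{lemma}
\begin{proof}
Start with $\Omega=Y$ and $r=M$. Suppose that we do not have a strip. Since $s$ has order greater than $2D$, there are distinct $\omega,\omega'\in\Omega$ with $\omega'=\omega s^i$ and $|i|\leq2Rr$. Delete $\omega'$ and replace $r$ by $(2R+1)r$. Each element of $Y$ still has the required form. There are fewer than $M$ such rounds, so $Rr\leq D$ holds throughout.
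\end{proof}

We call this strip a \emph{frame} for $Y$, and $r$ its \emph{scale}.

\begin{definition}
Let $P$ and $Q$ be $2$-subsets of $\Omega$, and let $\varphi\colon\Omega\setminus P\to\Omega\setminus Q$ be a bijection. A \emph{tangle of type $(P,Q,\varphi)$} is a partition of the vertices of a strip into the following paths of $X$: one path joining the bottoms of the two strands in $P$, one path joining the tops of the two strands in $Q$, and, for each $\omega\notin P$, a path from the bottom of $\omega$ to the top of $\varphi(\omega)$.
\end{definition}

If $|P\cap Q|=1$, let $\theta_{P,Q}\colon\Omega\setminus P\to\Omega\setminus Q$ send the element of $Q\setminus P$ to the element of $P\setminus Q$, and fix all other strands. Thus $\theta_{Q,P}=\theta_{P,Q}^{-1}$. A tangle of type $(P,Q,\theta_{P,Q})$ is a \emph{clean $(P,Q)$-tangle}. It changes the connections of only three strands, although its paths may wander through all of them.

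Inside a frame we can \emph{stack} tangles, provided that there is room. We translate the second tangle by a power of $z$ so that its bottom is at or above the top of the first, and we fill any gap with ring edges.

\begin{lemma}\label{lem:stack}
\begin{itemize}
\item[a)] If $|Q_1\cap P_2|=1$, then stacking a tangle of type $(P_2,Q_2,\varphi_2)$ on one of type $(P_1,Q_1,\varphi_1)$ gives a tangle of type $(P_1,Q_2,\varphi_2\theta_{Q_1,P_2}\varphi_1)$.
\item[b)] If $|P\cap Q|=1$ and $|\Omega|\leq M$, then a stack of $M!$ copies of a tangle of type $(P,Q,\varphi)$ is clean.
\end{itemize}
\end{lemma}
\begin{proof}
a) Write $Q_1=\{\alpha,\beta\}$ and $P_2=\{\beta,\gamma\}$. The path that leaves the lower tangle on $\gamma$ returns from the upper tangle on $\beta$, and then leaves the lower tangle again on $\alpha$. All other paths leaving the lower tangle continue directly. No cycle is formed.

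b) By a), the stack has the bijection $\varphi(\theta_{Q,P}\varphi)^{M!-1}=\theta_{P,Q}(\theta_{Q,P}\varphi)^{M!}$. This equals $\theta_{P,Q}$, because $\theta_{Q,P}\varphi$ is a permutation of at most $M$ points.
\end{proof}

\subsection{Switches}
We obtain tangles from alternating cycles made of two walks. The walks start at the two ends of a cross edge and follow the same word.

\begin{definition}\label{def:switch}
Let $x\in\Gamma$, $t\in T$, and $\delta_1,\ldots,\delta_\ell\in\{\pm1\}$ with $\ell\geq1$. Put
\[w_a=(st^{\delta_1})\cdots(st^{\delta_a})\quad(0\leq a\leq\ell),\qquad y_{2a+b}=xt^bw_a\quad(0\leq a<\ell,\ b\in\{0,1\}).\]
These data form a \emph{switch}, with \emph{cuts} $y_0,\ldots,y_{2\ell-1}$, if
\begin{itemize}
\item[(S1)] $w_\ell=z^\mu$ with $|\mu|\leq12k$;
\item[(S2)] $y_{m'}\neq y_ms^g$ whenever $m'<m$ and $0\leq g\leq D$;
\item[(S3)] either all $\delta_a$ are equal, or $t\not\equiv s^g$ modulo $\gen{s,t}'$ for all $1\leq g\leq D$.
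\end{itemize}
Its \emph{entry} and \emph{exit} are the cross edges
\[\{y_0,y_1\}=\{x,xt\}\qquad\text{and}\qquad\{y_{2\ell-2}s,\,y_{2\ell-1}s\}=z^\mu\{xt^{-\delta_\ell},xt^{1-\delta_\ell}\}.\]
\end{definition}

Conditions (S1)--(S3) do not depend on $x$.

\begin{lemma}\label{lem:switch}
Suppose that the cuts of a switch lie in $Y$, and take a frame for $Y$ of scale $r$. There is a tangle on the levels $-r,\ldots,r$ of some type $(P,Q,\varphi)$, where $P$ and $Q$ are the pairs of strands met by the entry and the exit.
\end{lemma}
\begin{proof}
By (S2), the cuts are distinct, and on each strand their indices increase upward. Direct the ring edges on the levels $-r,\ldots,r$ upward. Delete the arc from $y_m$ to $y_ms$ for each $m$. For $m\geq2$, insert an arc from $y_m$ to $y_{m-2}s$; it runs along a cross edge, because $y_m=y_{m-2}st^{\pm1}$. All in- and out-degrees are now at most $1$. The sources are the bottom vertices and the ends of the exit. The sinks are the top vertices and the ends of the entry.

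We claim that there is no directed cycle. Write $y\sim y'$ if $y$ and $y'$ lie on the same ring, and note that $y_m\not\sim y_{m+2}$. A directed cycle must use inserted arcs. After arriving at $y_ms$, it follows the strand to the next cut $y_{m'}$, where $m'>m$, and then moves to $y_{m'-2}s$. So the index $m$ changes by $m'-m-2\geq-1$. The change is not $0$, since $y_m\not\sim y_{m+2}$. Two successive changes by $-1$ would give $y_{m+1}\sim y_m\sim y_{m-1}$, which is also impossible. As the changes add up to $0$, they alternate between $-1$ and $+1$. Hence for some $m$ we have
\[y_{m+1}=y_ms^g\ \text{ with }1\leq g\leq D,\qquad y_{m+2}\sim y_{m-1}.\]
Write $y_{m+1}=y_{m-1}st^\delta$ and $y_{m+2}=y_mst^{\delta'}$. Then $y_{m-1}^{-1}y_m$ lies in both $\gen{s}t^\delta\gen{s}$ and $\gen{s}t^{-\delta'}\gen{s}$, so $\delta=-\delta'$ by (H2). For odd $m$ we have $\delta=\delta'$ by definition, so $m=2a$ is even. Now $y_{m+1}=y_ms^g$ reads $tw_a=w_as^g$. Since the signs are not all equal, this contradicts (S3), and the claim follows.

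The digraph is therefore a union of disjoint directed paths. The cuts $y_0,y_1$ lie on different strands and are the lowest cuts on them. So they are reached directly from the bottom, and adding the entry joins these two paths. Likewise, $y_{2\ell-2},y_{2\ell-1}$ are the highest cuts on two different strands, and adding the exit joins two paths that run directly to the top. All remaining paths run from the bottom to the top.
\end{proof}

Two cross edges are \emph{linked} if they can be written as $\{u,v\}$ and $\{us^g,v'\}$, where $|g|\leq M$ and $v,v'$ lie on different rings. A \emph{route} is a sequence of switches in which each exit is linked to the next entry. It is a route \emph{from $e$ to $f$} if its first entry is $e$ and its last exit is $z^\mu f$ with $|\mu|\leq12k$. We count the cuts of a route with multiplicity.

\begin{proposition}\label{prop:step}
For all $x\in\Gamma$ and $t\in T$ there is a route from $\{x,xt\}$ to $\{x,xt^{-1}\}$ with at most $18k^2$ cuts.
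\end{proposition}
\begin{proof}
Put $E_a=\{xt^a,xt^{a+1}\}$. For every $x$, we construct routes from $E_0$ to $E_{-1}$ and from $E_0$ to $E_1$. This proves the assertion for both $t$ and $t^{-1}$, so we are free to replace $t$ by $t^{-1}$.

Let $K=\gen{s,t}$, and write $\equiv$ for congruence modulo $K'$. As $t$ has odd order, $K=\gen{st,st^{-1}}$. Lemma~\ref{lem:words} applies to $K$ and $A\cap K$, and $\pi(s)^k=z$ by (H1). Consider relations
\begin{equation}\label{eq:short}
t^j\equiv s^i,\qquad 1\leq j\leq3k,\quad |i|\leq2D.
\end{equation}
If there is one, then by (H3), and after inverting $t$ if necessary, we may assume that $0\leq i\leq j$. In that case put $\eta=i/j$. We choose the signs $\delta_a$ as follows.

\smallskip
\emph{Case 1: there is no relation \eqref{eq:short}.} Lemma~\ref{lem:words}b), with $u_1=st$ and $u_2=st^{-1}$, gives a word with $\ell=2k$ and $w_\ell=z^2$.

\emph{Case 2: $t\equiv s$.} We take $\eta=1$, $\ell=k$, and all $\delta_a=1$. Each of $st$ and $t$ generates $K$ modulo $K'$, so Lemma~\ref{lem:words}a) gives $w_\ell=z^2=t^{2k}$.

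\emph{Case 3: $t^2\equiv s$.} We take $\eta=1/2$, $\ell=2k$, and all $\delta_a=-1$. Each of $st^{-1}$ and $t$ generates $K$ modulo $K'$, so $w_\ell=z=t^{2k}$.

\emph{Case 4: \eqref{eq:short} holds, but $t\not\equiv s$ and $t^2\not\equiv s$.} Apply Lemma~\ref{lem:words}b) with $u_1=st$ and $u_2=(st)(st^{-1})$, and repeat the resulting word $j$ times. Then $\ell=3kj\leq9k^2$ and $w_\ell=\pi(s^3t)^{kj}=z^{3j+i}$. No two cyclically consecutive signs equal $-1$.

\smallskip
In Cases 1 and 4 both signs occur, and rotating the word does not change its central value. So in these cases we can prescribe $\delta_\ell$. Condition (S1) holds in all cases. Condition (S3) is clear in Cases 1--3. It holds in Case 4 because, by (H3), a relation $t\equiv s^g$ with $1\leq g\leq D$ forces $g=1$.

To verify (S2), suppose that $y_{m'}=y_ms^g$ with $m'=2a'+b'<m=2a+b$ and $0\leq g\leq D$. Let $n_+$ and $n_-$ count the signs $+1$ and $-1$ among $\delta_{a'+1},\ldots,\delta_a$. Then
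\begin{equation}\label{eq:rel}
s^{\,n_++n_-+g}\;t^{\,n_+-n_-+b-b'}\equiv1 .
\end{equation}
Note that $n_+=n_-=0$ implies $b-b'=1$. In Case 1 the exponent of $t$ in \eqref{eq:rel} must vanish. Applying $h$ then gives $n_+=n_-=g=0$, so that this exponent is $1$, a contradiction.

In Cases 2--4, applying $h$ shows that $p$ divides $j(n_++n_-+g)+i(n_+-n_-+b-b')$. This integer has absolute value at most $3k(18k^2+D)<p$, so it vanishes. Thus
\begin{equation}\label{eq:height}
n_+(1+\eta)+n_-(1-\eta)+g=(b'-b)\eta .
\end{equation}
As $0\leq\eta\leq1$, we get $n_+=0$. If also $n_-=0$, then $g=-\eta$, so $g=0$, and $y_{m'}=y_m$ gives $t=1$. Hence $n_-\geq1$, which rules out Case 2.

In Case 3, equation \eqref{eq:height} forces $n_-=1$, $g=0$, $b'=1$ and $b=0$. So $t(st^{-1})^{a'}=(st^{-1})^{a'+1}$. This says that $t^2=s$, which is false.

In Case 4, we have $n_-=1$, because $n_+=0$ and no two consecutive signs are $-1$. Now \eqref{eq:height} becomes $1+g=(1+b'-b)\eta$. If $b'=b$, then $g=0$ and $w_{a'}=w_{a'+1}$, so $s=t$, which is false. Otherwise $b'-b=1$ and $g\in\{0,1\}$, and \eqref{eq:rel} says that $t^2\equiv s$ or $t^2\equiv s^2$. As $|K|$ is odd, the latter gives $t\equiv s$. Both are excluded in Case 4. This proves (S2).

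We now have switches with entry $E_a$ and exit $z^\mu E_{a-\delta_\ell}$ for every $a$. In Cases 1 and 4, a single switch gives each of the two required routes. In Cases 2 and 3, let $\delta$ be the common sign. A single switch is a route from $E_0$ to $E_{-\delta}$. For the other direction, use the $k$ switches with entries
\[E_0,\ E_{-2\delta},\ \ldots,\ E_{-2(k-1)\delta}.\]
They form a route, since $z^\mu E_{a-\delta}$ is linked to $E_{a-2\delta}$. The last exit is $z^\mu E_{\delta-2k\delta}$, and $t^{2k}=z^\mu$ with $\mu\in\{1,2\}$. So this is a route from $E_0$ to $E_\delta$, with at most $4k^2$ cuts.
\end{proof}

\subsection{Joining three rings}
A \emph{corner} is an ordered pair of cross edges
\[e=\{x,xt\},\qquad f=\{x',x't'\}\qquad(t,t'\in T),\]
such that $x'=xs^g$ with $0\leq g<k$, and $xt$ and $x't'$ lie on different rings. Thus a corner meets three rings, and $x\gen{s}$ is its \emph{middle ring}. Let $\Sigma$ be the simple graph whose vertices are the rings, two of them being adjacent if a cross edge joins them.

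\begin{proposition}\label{prop:clean}
For every corner $(e,f)$ there is a set $Y(e,f)$ of at most $54k^2$ vertices with the following properties.
\begin{itemize}
\item[a)] The rings meeting $Y(e,f)$ induce a connected subgraph of $\Sigma$, and they include the three rings of the corner.
\item[b)] Let $Y\supseteq Y(e,f)$ with $|Y|\leq M$. Every frame for $Y$ contains the ends of $e$ and $f$. If $r$ is its scale, and $P,Q$ are the pairs of strands met by $e,f$, then it contains a clean $(P,Q)$-tangle of height at most $2rM\cdot M!$.
\end{itemize}
\end{proposition}
\begin{proof}
Proposition~\ref{prop:step} gives routes from $e$ to $\{x,xt^{-1}\}$ and from $\{x',x't'^{-1}\}$ to $f$. If $xt^{-1}$ and $x't'^{-1}$ lie on different rings, their concatenation is a route from $e$ to $f$.

Otherwise $t=t'$ by (H2). Since $xt\gen{s}\neq xs^gt\gen{s}$, the element $t$ does not normalise $\gen{s}$. Hence $xst^{-1}\gen{s}\neq xt^{-1}\gen{s}$. Also $xst\gen{s}\neq xt^{-1}\gen{s}$ by (H2). So we can insert a route from $\{xs,xst\}$ to $\{xs,xst^{-1}\}$ between the two routes. At each junction, the displacement along the middle ring is at most $12k^2+k\leq M$, as required for linked edges.

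In both cases we have a route from $e$ to $f$ with at most $54k^2$ cuts. Let $Y(e,f)$ be the set of these cuts. Within a switch, $y_0,y_1$ lie on adjacent rings, and so do $y_m,y_{m+2}$. Consecutive switches share a ring. This proves a).

Every end of $e$ or $f$ is within $M$ ring edges of a cut, so it lies in the frame, on the strand of that cut. Likewise, an exit and the entry linked to it share a strand. They share exactly one, since together they meet three rings. For the same reason $|P\cap Q|=1$. By Lemmas~\ref{lem:switch} and~\ref{lem:stack}a), the tangles of the switches stack to a tangle of some type $(P,Q,\varphi)$ and of height at most $2rM$. The frame has room for $M!$ copies of it, and Lemma~\ref{lem:stack}b) gives b).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}: most odd orders}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
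Let $G$ have order $n=ab\in\Upsilon$, and take $B$ and $p$ from Theorem~\ref{thm:split}. The index of $B$ is $k=a\leq(\log n)^{1/20}$, and $n$ has $d\leq3\log\log n$ prime factors. For large $n$ we therefore have $C(kd)^5\leq\sqrt{\log n}\leq\log p$. By Theorem~\ref{thm:group}, every connected Cayley graph on $G$ is Hamiltonian. Theorem~\ref{thm:dense} bounds the number of remaining odd orders.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}: groups with a large centre}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Define $M,R,D$ by \eqref{eq:const}. Since $\log D=O(k^5+k^2d)$, a suitable choice of $C$ ensures that $p>(2D)^{d+4}$. It suffices to treat $\Cay(G,S)$ for an inclusion-minimal generating set $S$. Then $|S|\leq d$. If $|S|=1$, the graph is a cycle, so assume that $|S|\geq2$.

\medskip
\emph{Step 1: choosing a generator and a quotient.}
The Sylow $p$-subgroup of $G$ is central of order $p$, so there is a surjective homomorphism $h\colon G\to\mathbb{Z}/p\mathbb{Z}$. For $s,t\in S$ with $h(s)\neq0$, call $t$ a \emph{successor} of $s$ if $jh(t)=ih(s)$ for some integers with $1\leq j<|i|\leq2D$. In this case $h(t)\neq0$. A cycle of successors, of length $m\leq d$, would give $j_1\cdots j_m\equiv i_1\cdots i_m\pmod p$. This is impossible, because the two sides are distinct integers of absolute value at most $(2D)^d<p/2$. So we can fix $s\in S$ with $h(s)\neq0$ that has no successor.

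Let $N$ be the product of those Sylow subgroups of $\gen{s}\cap B$ that are not central in $G$. It is a cyclic normal Hall subgroup of $G$, contained in $\gen{s}$, and $p\nmid|N|$. Let $\Gamma$ be a complement to $N$, and write each $u\in G$ as $u=\nu(u)\bar u$ with $\nu(u)\in N$ and $\bar u\in\Gamma$. Put $T=\{\bar t^{\,\pm1}:t\in S\setminus\{s\}\}$.

We check that Section~\ref{sec:tangles} applies to $\Gamma$, $\bar s$ and $T$. As $s^k\in\gen{s}\cap B\leq NZ(G)$, the element $z=\bar s^{\,k}$ is central, and (H1) holds with $A=B\cap\Gamma$. The choice of $s$ gives (H3). Since $N\leq\gen{s}$, the minimality of $S$ implies that
\begin{equation}\label{eq:min}
\bar t\notin\gen{\bar u:u\in S\setminus\{t\}}\qquad\text{for all }t\in S\setminus\{s\}.
\end{equation}
So $T$ avoids $\gen{\bar s}$, and elements of $T$ that come from different generators lie in different double cosets. If $\bar t^{\,-1}=\sigma\bar t\sigma'$ with $\sigma,\sigma'\in\gen{\bar s}$, then $\bar t\sigma$ interchanges the cosets $\gen{\bar s}$ and $\bar t\gen{\bar s}$. This cannot happen in a group of odd order, so (H2) holds. In particular, the elements of $S\cup S^{-1}$ have distinct images in $\Gamma$.

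\medskip
\emph{Step 2: a spanning tree with marked edges.}
The graph $\Sigma$ is connected and has an odd number of vertices. Since $z$ is central, its valency is at most $\Delta=2dk$. By (H2), each of its edges has a well-defined label $t\in S\setminus\{s\}$. A closed walk in $\Sigma$ gives a relation in $\Gamma$ that involves $\bar s$ and the labels of its edges.

Colour the rings by $\eps=\pm1$ so that the edges with differently coloured ends form a connected spanning subgraph $\Sigma_0$; a proper colouring of any spanning tree will do. Give each vertex of $X$ the colour of its ring. By \eqref{eq:min}, every label $t$ occurs in $\Sigma_0$, so $\eps(x)\neq\eps(x\bar t)$ for some $x$. The sequence $\eps(x\bar t^{\,i})$ has odd period, so it cannot alternate forever. Hence there is $x_t\in\Gamma$ with
\begin{equation}\label{eq:mark}
-\eps(x_t)=\eps(x_t\bar t)=\eps(x_t\bar t^{\,2}).
\end{equation}
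Call the edge of $\Sigma_0$ represented by $\{x_t,x_t\bar t\}$ \emph{marked}. The marked edges have distinct labels, so by \eqref{eq:min} they contain no cycle. Extend them to a spanning tree of $\Sigma_0$, and split this tree into paths of length two by Lemma~\ref{lem:pairs}.

\medskip
\emph{Step 3: a tangle for each path.}
Represent each of these paths by a corner $(e,f)$. This is possible because any cross edge can be translated by a power of $z$. For a marked edge with label $t$, use a translate $z^i\{x_t,x_t\bar t\}$, and call $z^i\{x_t\bar t,x_t\bar t^{\,2}\}$ its \emph{companion}. If $e$ or $f$ is marked, denote its companion by $e^*$ or $f^*$. Then $(e,e^*)$ and $(f^*,f)$ are corners too, whenever they are defined.

Let $Y$ be the union of $Y(e,f)$, $Y(e,e^*)$ and $Y(f^*,f)$, omitting undefined terms. Then $|Y|\leq162k^2\leq M$. Take a frame for $Y$, and let $P,Q,P^*,Q^*$ be the pairs of strands met by $e,f,e^*,f^*$. Using Proposition~\ref{prop:clean}, fill the frame as follows.
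\begin{itemize}
\item Place a clean $(P,Q)$-tangle $U$ with its bottom at level $0$.
\item If $f$ is marked with label $t$, place a clean $(Q^*,Q)$-tangle $U^+$ above $U$, leaving a gap of height $j_tk$.
\item If $e$ is marked with label $t$, place a clean $(P,P^*)$-tangle $U^-$ below $U$, leaving a gap of height $j_tk$.
\item Keep the ring edges on all other levels.
\end{itemize}
The integers $j_t\in\{0,\ldots,4^d\}$ will be chosen in Step 5. The value of $R$ guarantees that everything fits. Since $\theta_{Q^*,Q}\theta_{Q,Q^*}$ and $\theta_{P^*,P}\theta_{P,P^*}$ are identity maps, Lemma~\ref{lem:stack}a) shows that the filled frame is a clean $(P,Q)$-tangle for every choice of the $j_t$.

Next we make the frames disjoint by translating them, one at a time, by powers of $z$. By Proposition~\ref{prop:clean}a), every ring that meets a frame is within distance $M$ in $\Sigma$ of the middle ring of its path. A ring is the middle ring of at most $\Delta$ paths. So a given frame shares a ring with at most $\Delta^{2M+2}$ others. Each frame has at most $3MD$ vertices, so a frame that is already placed forbids at most $9M^2D^2$ translations of the next. Since $\Delta\leq R$, the number of forbidden translations is at most $9M^2D^2\Delta^{2M+2}\leq9D^4<p$. As $z$ has order at least $p$, a free translation always exists. These positions do not depend on the $j_t$.

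\medskip
\emph{Step 4: a Hamilton cycle in $X$.}
Start with the $2$-factor of rings, and replace the strands of the frames by their tangles, one frame at a time. At each stage, the paths used so far form a spanning forest of $\Sigma$. We claim that the current $2$-factor has exactly one cycle for each component of this forest. This cycle contains every edge of the rings in that component, apart from those in the frames already replaced. Moreover, it can be oriented so that these edges are traversed upward on rings of colour $+1$ and downward on rings of colour $-1$.

The claim is clear at the start. Consider the next frame, with $P=\{\alpha,\beta\}$ and $Q=\{\beta,\gamma\}$. These three strands lie in different components, and $\eps(\alpha)=-\eps(\beta)=\eps(\gamma)$. Every other strand is replaced by a path with the same ends, which affects neither the number of cycles nor their orientation outside the frame. Removing the strands $\alpha,\beta,\gamma$ opens three cycles into paths. The tangle joins
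\[\text{bottom of }\alpha\text{ to bottom of }\beta,\qquad\text{top of }\beta\text{ to top of }\gamma,\qquad\text{bottom of }\gamma\text{ to top of }\alpha .\]
This closes the three paths into one cycle. It respects their orientations because the colours alternate. The claim follows by induction.

At the end we have a Hamilton cycle of $X$ for every choice of the $j_t$. We orient it as in the claim. The direction in which it runs through each path of $U$, $U^+$ and $U^-$ does not depend on the $j_t$.

\medskip
\emph{Step 5: lifting to $G$.}
Write $N$ additively. For $u\in S\cup S^{-1}$, give the arc from $x$ to $x\bar u$ the \emph{voltage} $x\nu(u)x^{-1}\in N$. Reversing an arc negates its voltage. By \eqref{eq:product}, the product in $G$ of the labels $u$ along a closed walk from $1$ is the sum of the voltages of its arcs. By Lemma~\ref{lem:FGL}, it remains to choose the $j_t$ so that the total voltage of our Hamilton cycle generates $N$.

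Since $N\leq\gen{s}$, the element $\bar s$ centralises $N$, and $\nu(s)$ generates $N$. It follows that voltages are invariant under translation by $z$, and that every upward arc of the ring $x\gen{\bar s}$ has the same voltage $v(x)=x\nu(s)x^{-1}$.

We compute the effect of increasing $j_t$ by $1$. Suppose that the marked edge with label $t$ is the edge $f$ of its corner. Now let $\alpha,\beta,\gamma$ denote the strands of the frame that contain the translates of $x_t,x_t\bar t,x_t\bar t^{\,2}$, so that $Q=\{\alpha,\beta\}$ and $Q^*=\{\beta,\gamma\}$. Increasing $j_t$ translates $U^+$ by $z$, which leaves its voltage unchanged. It also moves $k$ ring edges of every strand from above $U^+$ into the gap below it.

Above $U^+$, each strand is traversed in the direction $\eps$ of its ring. As $U^+$ is clean, the same holds in the gap for all strands other than $\alpha,\beta,\gamma$. The tangle $U^+$ joins the bottom of $\alpha$ to the top of $\gamma$. So, by \eqref{eq:mark}, the direction of $\alpha$ in the gap is $\eps(\gamma)=-\eps(\alpha)$. The tangle $U$ joins the tops of $\alpha$ and $\beta$, so the direction of $\beta$ in the gap is $\eps(\alpha)=-\eps(\beta)$. Finally, $U^+$ joins the bottoms of $\beta$ and $\gamma$, so the direction of $\gamma$ in the gap is $\eps(\beta)=\eps(\gamma)$. Thus exactly $\alpha$ and $\beta$ are reversed, and the total voltage changes by
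\[\lambda_t=-2k\,\eps(x_t)\big(v(x_t)-v(x_t\bar t)\big).\]
If the marked edge is $e$, the same argument applies to $U^-$, with top and bottom interchanged. Consequently, the total voltage is $\lambda_0+\sum_tj_t\lambda_t$ for some fixed $\lambda_0\in N$.

Let $q$ be a prime divisor of $|N|$, and let $N_q$ be the subgroup of order $q$. It is centralised by $s$ but is not central, so some $t\in S\setminus\{s\}$ acts nontrivially on it. Since $q\nmid2k$ and $\nu(s)$ generates $N$, the $q$-component of this $\lambda_t$ is nonzero. Order $S\setminus\{s\}$, and assign each $q$ to the last $t$ for which $\lambda_t$ has nonzero $q$-component.

Choose the $j_t$ in this order. When we reach $t$, each prime $q$ assigned to $t$ forbids exactly one residue class of $j_t$ modulo $q$, and later choices do not affect the $q$-component. There are at most $d$ such primes. By inclusion-exclusion, the number of permitted values in $\{0,\ldots,4^d\}$ is at least
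\[(4^d+1)\prod_q(1-1/q)-2^d\;\geq\;(4^d+1)2^{-d}-2^d\;>\;0.\]
So we can make every $q$-component of the total voltage nonzero. It then generates $N$, which completes the proof.
\end{proof}

\section{Conclusion and outlook}\label{sec:outlook}

\noindent We have proved the Lov\'asz conjecture for all Cayley graphs of almost every odd order. The two parts of the decomposition in Theorem~\ref{thm:split} play different roles. The quotient $G/B$ may be complicated, but it is small, so each local change involves few strands. The central part of $B$ is large enough for us to repeat that change until its side effects vanish. We never need a Hamilton cycle in a Cayley graph on $G/B$. The constants are large, and we have made no attempt to settle any particular small order.

The natural next target is almost all even orders. The splitting theorem of \cite{DW} holds there too, but a large centre can no longer be forced. Dihedral groups of twice odd order have trivial centre, and they already lie outside the theorem of Alspach-Chen-Dean \cite{ACD} on dihedral groups of order divisible by $4$. We also used odd order for (H2), for the parity of the number of rings, and for \eqref{eq:mark}. A second target is to extend Theorem~\ref{thm:main} from Cayley graphs to all vertex-transitive graphs.

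\appendix

\section{Proofs of Theorems~\ref{thm:dense} and~\ref{thm:split}}\label{app}

\subsection{Number theory: Proof of Theorem~\ref{thm:dense}}
We use four standard results; see \cite[Chapters 5 and 6]{IK} and \cite[Chapter 2]{HR}.
\begin{itemize}
\item[(N1)] For primes $p$, the Brun-Titchmarsh inequality gives $\sum1/q\ll(\log\log x)/p$, where the sum is over the primes $q\leq x$ with $q\equiv1\pmod p$.
\item[(N2)] By the Siegel-Walfisz Theorem, the number of primes $p\leq u$ with $p\equiv1\pmod m$ is $\mathrm{li}(u)/\phi(m)+O(u/(\log u)^3)$, uniformly for $m\leq\log u$.
\item[(N3)] In a sieve of dimension one by primes up to $y$, the fundamental lemma gives at least half of the expected main term, minus the sum of the absolute remainders for the moduli up to $y^\kappa$. Here $\kappa$ is a sufficiently large constant.
\item[(N4)] For any set $\mathcal{P}$ of primes up to $x$, the number of $n\leq x$ with no divisor in $\mathcal{P}$ is $O\big(x\prod_{p\in\mathcal{P}}(1-1/p)\big)$.
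\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $x$ be large, and put $L=\log\log x$ and $y=\exp(\sqrt L)$. We may restrict to odd $n$ with $\sqrt x<n\leq x$. Write $n=ab$, where the prime divisors of $a$ are at most $y$ and those of $b$ exceed $y$. We bound the failures of each condition in Definition~\ref{def:ups}. The treatment of b) follows the approach of \cite{EP}.

a) Put $W=(\frac12\log x)^{1/20}$ and $\sigma=1/\log y$. The number of $n$ with $a>W$ is at most
\[xW^{-\sigma}\prod_{q\leq y}(1-q^{\sigma-1})^{-1}\ll xW^{-\sigma}(\log y)^3\ll xL^{3/2}\exp(-\sqrt L/20).\]
Here we used $q^\sigma\leq3$ for primes $q\leq y$, together with Mertens' estimate.

b) The number of $n\leq x$ divisible by a prime power $q^e>y$ with $e\geq2$ is $O(x/\sqrt y)$. For every other $n$, the factor $b$ is square-free. Moreover, if a prime $p\mid b$ is not isolated, then $n$ has a prime divisor $q\equiv1\pmod p$. By (N1), the number of such $n$ is $O\big(x\sum_{p>y}L/p^2\big)=O(xL/y)$.

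c) An integer with $m$ prime divisors has at least $2^m$ divisors, and the integers up to $x$ have $O(x\log x)$ divisors in total. So c) fails for $O(x(\log x)^{1-2\log2})$ integers.

d) Put $u_0=\exp(\sqrt{\log x})$. Let $\mathcal{P}$ be the set of primes $p\in(u_0,x]$ for which $p-1$ has no odd prime divisor up to $y$. For $u_0\leq u\leq x$ we have $y^\kappa\leq\log u$. By (N2) and (N3), the number of primes $p\leq u$ for which $p-1$ has no such divisor is at least
\[\tfrac12\,\mathrm{li}(u)\prod_{2<q\leq y}\Big(1-\frac1{q-1}\Big)-O\Big(\frac{u}{(\log u)^2}\Big)\gg\frac{u}{\sqrt L\,\log u}.\]
Since $\log\log x-\log\log u_0=L/2$, partial summation gives $\sum_{p\in\mathcal{P}}1/p\gg\sqrt L$. By (N4), all but $O(x\exp(-c'\sqrt L))$ integers $n\leq x$ have a divisor $p\in\mathcal{P}$, for some $c'>0$.

Suppose that $n$ has such a divisor $p$ and satisfies b). Then $p\mid b$ and $p\geq\exp(\sqrt{\log n})$. No prime divisor of $a$ divides $p-1$, because $n$ is odd and $p\in\mathcal{P}$. No prime divisor of $b$ divides $p-1$, because these primes are isolated. So d) holds. Adding the four bounds proves the theorem.
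\end{proof}

\subsection{Splitting: Proof of Theorem~\ref{thm:split}}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By the Odd Order Theorem \cite{FT}, the group $G$ is solvable. So each chief factor is elementary abelian, of some order $q^e$ dividing $n$. Let $r$ be a prime divisor of $b$. A Sylow $r$-subgroup $G_r$ has order $r$. Since $r$ is isolated and $r^2\nmid n$, it does not divide
\[|\mathrm{GL}_e(q)|=q^{e(e-1)/2}\prod_{i=1}^e(q^i-1).\]
Hence $G_r$ centralises every chief factor. It therefore lies in the Fitting subgroup \cite[(5.2.9)]{Rob}, and so it is normal in $G$. The product $B$ of these subgroups is a cyclic normal Hall subgroup of order $b$. Finally, $G$ acts on $G_p$ through a group whose order divides $\gcd(n,p-1)=1$. Thus $G_p$ is central.
\end{proof}

\end{document}
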